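# On minimax regret for linear bandits with non-regular errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of linear contextual bandits is calibrated to Gaussian errors, for which the regret in dimension $d$ over $T$ rounds grows like $d\sqrt{T\log T}$. When the error density has a jump or a steep edge, its Fisher information is infinite and the minimax regret has been unknown. We show that, for every log-concave error density, one equation involving the Hellinger distance gives the minimax regret to within a single logarithmic factor. If the squared Hellinger distance of a shift $s$ has order $s^\alpha$, with $1<\alpha\le2$, no factor is lost, and the regret has exact order $d^{1/2+1/\alpha}T^{1-1/\alpha}(\log T)^{1/\alpha}$ for $T\ge d^3$. For $\alpha=1$, the extra logarithm cannot be removed in general. For symmetric errors, an explicit policy is optimal up to a universal constant whenever $d\ge\log^2T$; for uniform errors this gives the order $d^{3/2}\log T$. The main tool is an information inequality for the posterior standard deviation that holds for every prior.

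*Keywords and phrases:* Hellinger distance; information inequality; linear bandit; log-concave density; sequential design.

## 1 Introduction

The linear contextual bandit is a basic model of sequential design, and much is known about its minimax regret. Auer (2002), Dani et al. (2008), and Abbasi-Yadkori et al. (2011) developed policies based on confidence sets; Li et al. (2019, 2021) sharpened the logarithmic factors; Jin (2026) studied adaptively chosen action sets; Russo and Van Roy (2016) and Hamidi and Bayati (2021) analyzed Thompson sampling; and Tajdini et al. (2025) treated heavy tails. These results describe the errors through their moments or tails. However, in regression models for boundaries and auctions (e.g., Smith, 1994; Chernozhukov and Hong, 2004), the error density has an edge, and parameters can be estimated faster than the root-$n$ rate.

Regret can also fall below $\sqrt T$. Lumbreras and Tomamichel (2024) showed this for noise that vanishes near the best action. Closest to our setting, Xu and Li (2026) obtained a bound logarithmic in $T$ for bounded errors with known tight bounds. To our knowledge, the minimax regret has not been determined, as a function of dimension and horizon, for any non-regular error law. We address this question for all log-concave laws.

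The first obstacle is that the usual analysis tracks a covariance matrix and shows that it shrinks on average. With one-sided errors, an informative observation can leave the average posterior variance almost unchanged. We show that the average posterior *standard deviation* always shrinks, by a fraction proportional to a squared Hellinger distance. The second obstacle is that this distance is not quadratic, so the Cauchy–Schwarz step that converts information into regret is too wasteful. We therefore replace the covariance ellipsoid by one built from higher moments.

Section 2 sets up the problem and reviews the regular case. Section 3 gives the information inequality. The main result, Theorem 2, is in Section 4, together with an explicit policy for symmetric errors. Specific error laws are treated in Section 5, and Section 6 concludes. The theorems are proved in Appendix A and the other results in the Supplementary Material.

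## 2 Review of regret in regular models

Let $\mathbb B$ be the closed Euclidean unit ball of $\mathbb R^d$, with $d\ge2$. In round $t=1,\dots,T$, the learner is shown a non-empty finite set $\mathcal X_t\subset\mathbb B$, of any size, selects $x_t\in\mathcal X_t$, and observes
$$Y_t=\langle x_t,\theta\rangle+\varepsilon_t .$$
The parameter $\theta\in\mathbb B$ is unknown. Each $\varepsilon_t$ is independent of all that precedes it and has a known density $p$. Throughout, $p$ is log-concave and upper semicontinuous, with mean 0 and variance 1.

An *environment* consists of $\theta$ and a possibly randomized rule that chooses $\mathcal X_t$ from the past. It is *oblivious* if all the sets are fixed in advance. The regret and the minimax regret are
$$R_T=\sum_{t=1}^T\max_{x\in\mathcal X_t}\langle x-x_t,\theta\rangle,\qquad \mathcal R(d,T)=\inf_{\text{policies}}\ \sup_{\text{environments}}E R_T .$$
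We write $\|x\|_G^2=x^\top Gx$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

For Gaussian errors and long horizons, Abbasi-Yadkori et al. (2011) proved the upper bound $Cd\sqrt T\log T$, and Li et al. (2019) proved the lower bound $cd\sqrt{T\log T}$. Li et al. (2021) matched the latter up to iterated logarithms in oblivious environments. Hamidi and Bayati (2021) bounded the Bayes regret of Thompson sampling by $Cd\sqrt{T\log T}$ for every prior, using the log-determinant of the posterior covariance. With minimax duality, their result gives the Gaussian order, so we claim no novelty for that case. Their argument uses only the error variance, however, and so cannot distinguish uniform errors from Gaussian ones.

## 3 Posterior information in non-regular models

### 3.1 Definitions and basic properties

Write $p_u(y)=p(y-u)$ and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and set
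$$h(s)=H^2(p,p_s).$$
If $h(s)\asymp s^\alpha$ on $(0,1]$, we say that $p$ has *index* $\alpha$. Regular models have index 2. Our general results do not require an index to exist.

**Proposition 1.**

(a) *We have $\sup p\le1$, and the interval $\{p\ge e^{-1}\sup p\}$ has length at least $1/2$.*

(b) *The function $h$ is even, continuous, and non-decreasing on $[0,\infty)$. For $s>0$, $h(u)\le(1+|u|/s)^2h(s)$.*

(c) *We have $h(s)\le\|p-p_s\|_1\le2|s|$, and $h(s)/s\le8h(t)/t$ for $0<s\le t\le1$.*

Since $p$ may have no usable score function, we define a bounded substitute at each scale $s>0$:
$$\phi_s=\frac{p_s-p_{-s}}{p_s+p_{-s}},\qquad \psi_s(y)=\frac1{4s}\int_{-2s}^{2s}\phi_s(y+w)\,dw,\qquad g_s(u)=E\psi_s(\varepsilon+u).$$
Where the denominator vanishes, we set $\phi_s(y)=\operatorname{sign}(y)$.

**Proposition 2.** *The function $\psi_s$ is non-decreasing, $|\psi_s|\le1$, and*
$$g_s'(u)\ge\frac{h(s)}{4s}\quad(|u|\le s),\qquad E\psi_s(\varepsilon+u)^2\le C\Bigl(1+\frac{u^2}{s^2}\Bigr)h(s)\quad(u\in\mathbb R).$$
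*If $p$ is symmetric, then also, for $|u|\le2$,*
$$u\,g_s(u)\ge c\,u^2h(s)/s,\qquad E\psi_s(\varepsilon+u)^2\le Ch(s)+2|g_s(u)| .$$

### 3.2 A posterior information inequality

**Theorem 1.** *Let $U$ be any random variable with variance $\sigma^2\in(0,\infty)$, independent of $\varepsilon\sim p$, and let $Y=U+\varepsilon$. Then*
$$E\sqrt{\operatorname{Var}(U\mid Y)}\le\{1-c\,h(\sigma)\}\,\sigma .$$

*Proof.* See Appendix A.1. ∎

The next result goes in the other direction and drives our lower bound on regret. Here $I$ denotes mutual information.

**Proposition 3.** *Let $0<s\le1$. If $U$ is independent of $\varepsilon$ and $Ee^{b(U-EU)}\le e^{b^2s^2/2}$ for all real $b$, then $I(U;U+\varepsilon)\le Ch(s)$.*

Propositions 1–3 are proved in Sections S1–S3.

### 3.3 Technical remarks

*Remark 1.* Theorem 1 is sharp up to the constant. If $U$ is Gaussian and $\sigma\le1$, the maximum entropy bound and Proposition 3 give $E\sqrt{\operatorname{Var}(U\mid Y)}\ge\sigma e^{-I(U;Y)}\ge\{1-Ch(\sigma)\}\sigma$.

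*Remark 2.* The square root is essential. Take exponential errors, and let $U$ equal a small $\Delta>0$ with small probability $\pi$, and 0 otherwise. The expected variance falls by a fraction of order $\pi\Delta$, which is much smaller than $h(\sigma)\asymp\sqrt\pi\,\Delta$.

## 4 Minimax regret in non-regular models

### 4.1 A general result

**Definition 1.** The *critical rate* $r=r(d,T)$ is the unique solution in $(0,1]$ of
$$T\,h(r/\sqrt d)=d\log(e/r).$$
If there is no solution, then $r=1$. We write $\eta=r/\sqrt d$ and $L=\log(e/r)$.

We always have $Th(\eta)\le dL$. By Proposition 1(c),
$$r<1\quad\Longrightarrow\quad Th(\eta)=dL\ \text{ and }\ \eta\ge1/T. \tag{1}$$
In particular, $Tr\ge1$ and $L\le\log(eT)$ in all cases.

**Theorem 2.** *For every log-concave $p$ as above, every $d\ge2$, and every $T\ge1$,*
$$c\,Tr\le\mathcal R(d,T)\le C\,Tr\log(eT).$$
*The lower bound holds even for oblivious environments. Suppose further that, for some $\alpha\in(1,2]$ and $A\ge1$,*
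$$h(s)/s^\alpha\le A\,h(t)/t^\alpha,\qquad 0<s\le t\le1. \tag{2}$$
*Then*
$$c\,Tr\le\mathcal R(d,T)\le\frac{CA}{\alpha-1}\,Tr .$$

*Proof.* See Appendices A.2 and A.3. ∎

The lower bound uses action sets that zoom in on $\theta$, an idea that Li et al. (2019) used for Gaussian errors. For the upper bounds, we analyze Thompson sampling and then apply minimax duality, as in Bubeck et al. (2015) and Lattimore and Szepesvári (2019). The resulting policy is not explicit.

### 4.2 An explicit policy for symmetric errors

The following policy combines optimism with an online Newton-type update (cf. Hazan et al., 2007) and a forgetting factor. The forgetting keeps the distance to $\theta$, in the current metric, from growing with time.

Fix $a,\beta>0$, and start from $m_1=0$ and $G_1=d^{-1}I_d$. In round $t$:

1. Choose $x_t\in\mathcal X_t$ to maximize $\langle x,m_t\rangle+\beta\|x\|_{G_t}$. Set $\sigma_t=\|x_t\|_{G_t}$ and $s_t=\min(\sigma_t,1)$.
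2. If $\sigma_t<\eta$, leave $m_t$ and $G_t$ unchanged.
3. Otherwise, set $\gamma_t=a^2h(s_t)$ and
$$G_{t+1}^{-1}=\Bigl(1-\frac{\gamma_t}{4d}\Bigr)\Bigl(G_t^{-1}+\gamma_t\frac{x_tx_t^\top}{\sigma_t^2}\Bigr).$$
Let $m_{t+1}$ be the projection onto $\mathbb B$, in the norm $\|\cdot\|_{G_{t+1}^{-1}}$, of
$$m_t+a\,\psi_{s_t}\bigl(Y_t-\langle x_t,m_t\rangle\bigr)\,G_tx_t/\sigma_t .$$

**Theorem 3.** *There are universal constants $a$ and $C_0$ with the following property. Let $p$ be symmetric, $\delta\in(0,1]$, and $\beta=C_0\sqrt d+\log(T^2/\delta)$. In every environment, with probability at least $1-\delta$,*
$$R_T\le C\Bigl\{1+\frac{\log(T/\delta)}{\sqrt d}\Bigr\}\,Tr .$$

*Proof.* See Appendix A.4. ∎

Taking $\delta=1/T$ shows that the policy is minimax up to a universal constant, for every symmetric log-concave law, whenever $d\ge\log^2T$. This includes Gaussian errors with adaptively chosen action sets.

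## 5 Minimax regret for some non-regular error laws

Here the constants in $\asymp$ and $\lesssim$ may depend on $p$. Suppose that $p$ has index $\alpha\in[1,2]$ and $T\ge d^3$. Definition 1 gives $r^\alpha\lesssim d^{1+\alpha/2}L/T\le T^{-1/3}\log(eT)$. Hence $L\asymp\log T$, and $r<1$ unless $T$ is bounded. Then (1) gives
$$Tr\asymp d^{1/2+1/\alpha}\,T^{1-1/\alpha}(\log T)^{1/\alpha}.$$
Both corollaries below follow by inserting this in Theorems 2 and 3.

### 5.1 Densities with a steep edge

**Corollary 1.** *If $p$ has index $\alpha\in(1,2]$ and $T\ge d^3$, then*
$$\mathcal R(d,T)\asymp d^{1/2+1/\alpha}\,T^{1-1/\alpha}(\log T)^{1/\alpha}.$$

For gamma and Weibull densities with shape $\alpha\in[1,2)$, the ratio $h(s)/s^\alpha$ has a finite positive limit at 0 (Lin et al., 2019, Proposition 1; see also Ibragimov and Hasminskii, 1981, Chapter VI). So shape $3/2$, for example, gives regret of order $d^{7/6}T^{1/3}(\log T)^{2/3}$.

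### 5.2 Densities with a jump

If $p$ jumps at an endpoint of its support, it has index 1.

**Corollary 2.** *If $p$ has index 1 and $T\ge d^3$, then*
$$d^{3/2}\log T\lesssim\mathcal R(d,T)\lesssim d^{3/2}\log^2T .$$
*If $p$ is also symmetric, as for uniform errors, then $\mathcal R(d,T)\lesssim d^{3/2}\log T+d\log^2T$. In that case the exact order is $d^{3/2}\log T$ whenever $d\ge\log^2T$.*

**Proposition 4.** *Let $1-\varepsilon$ be standard exponential. There is a universal $T_0$ such that $\mathcal R(d,T)\ge c\,d\log^2T$ for $T\ge\max(d^4,T_0)$.*

*Proof.* See Section S4. ∎

For this law and fixed $d$, the minimax regret has order $\log^2T$, while $Tr$ has order $\log T$. So the factor $\log(eT)$ in Theorem 2 cannot be dropped without a condition such as (2).

## 6 Conclusion

For log-concave errors, the Hellinger distance determines the minimax regret of the linear contextual bandit to within one logarithm, and hence determines the exponents of both $d$ and $T$. It gives the exact order for every index above 1, and for every symmetric law when $d\ge\log^2T$.

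Our bounds do not give the exact logarithmic factor in every case of index 1. They leave it open for asymmetric laws in general, and for symmetric laws when $d$ is much smaller than $\log^2T$. Explicit optimal policies for asymmetric errors, and adaptation to an unknown $p$, also remain open.

## Appendix A. Proofs of theorems

We use the fact that marginals of log-concave functions are log-concave (Prékopa, 1973). In particular, if $F$ is the distribution function of $p$, then $p/F$ is non-increasing and $p/(1-F)$ is non-decreasing on the interior of the support.

Set $D_s=[\log\{p(\varepsilon)/p(\varepsilon+s)\}]_+\in[0,\infty]$. This is convex in $s$ and vanishes at 0. Splitting the integral that defines $h$ according to which density is larger gives
$$h(s)=E(1-e^{-D_s/2})^2+E(1-e^{-D_{-s}/2})^2. \tag{3}$$

### A.1 Proof of Theorem 1

Assume $EU=0$. Write $h=h(\sigma)$ and $\kappa=1-\sigma^{-1}E\sqrt{\operatorname{Var}(U\mid Y)}$. We must show $\kappa\ge ch$.

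For $j=0,1,2$, let $P_j(y)=E\{(U/\sigma)^jp(y-U)\}$. Then $1-\kappa=\int(P_0P_2-P_1^2)^{1/2}$. Hence $2\kappa=\int(\sqrt{\mu_1}-\sqrt{\mu_2})^2$, where $\mu_1,\mu_2$ are the eigenvalues of $\left(\begin{smallmatrix}P_0&P_1\\P_1&P_2\end{smallmatrix}\right)$. It follows that
$$H^2(P_0,P_2)\le2\kappa\le\int\frac{(P_2-P_0)^2+4P_1^2}{P_0+P_2}. \tag{4}$$
Jensen's inequality and comparison with the best linear estimator give
$$2\kappa\ge\frac{\operatorname{Var}\{E(U\mid Y)\}}{\sigma^2}\ge\frac{\sigma^2}{1+\sigma^2}. \tag{5}$$

Put $K=3600$. Since $h\le2$, (5) settles the case $\sigma\ge1/(8K)$. So assume $\sigma<1/(8K)$, which gives $Kh\le1/4$. We may also assume $2\kappa\le h$.

Let $\nu(du)=(u/\sigma)^2P(U\in du)$, a probability measure. Let $\Delta$ be the smaller of 1 and a median of $|u|$ under $\nu$. Then $\nu(|u|\ge\Delta)\ge1/2$. If $\Delta<1$, then also $E(U^2;|U|\le\Delta)\ge\sigma^2/2$. In either case, $\sigma\le\sqrt2\,\Delta$.

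*Step 1: movement of the posterior mean.* We claim that
$$\kappa\ge c\,(\sigma/\Delta)^2h(\Delta). \tag{6}$$
If $\Delta=1$, this follows from (5). Otherwise, Proposition 2 gives
$$E\{U\psi_\Delta(Y)\}=E[U\{g_\Delta(U)-g_\Delta(0)\}]\ge\frac{\sigma^2h(\Delta)}{8\Delta},\qquad E\psi_\Delta(Y)^2\le Ch(\Delta).$$
By Cauchy–Schwarz, $\operatorname{Var}\{E(U\mid Y)\}\ge c\sigma^4h(\Delta)/\Delta^2$, and (5) gives (6).

*Step 2: the tail of $p$ is not steep.* Let $\lambda=p/F$ and $y_0=F^{-1}(Kh)$. We claim that
$$\lambda(y_0)\le72/\Delta. \tag{7}$$
We may suppose $\lambda(y_0)>4/\Delta$. At the median of $p$ we have $\lambda\le2$. By continuity, there is $y_1>y_0$ with $F(y_1)\le1/2$ and $\lambda(y_1)=4/\Delta$.

By convexity of $H^2$ and Proposition 1(b), $H^2(P_0,p)\le Eh(U)\le4h$. With (4), this gives $H(P_2,p)\le3\sqrt h$. So the distribution function $F_2$ of $P_2$ satisfies $|\sqrt{F_2}-\sqrt F|\le3\sqrt h$. For $y\ge y_0$, the right side is at most $\sqrt{F(y)}/20$, and hence $|F_2(y)/F(y)-1|\le1/8$. Write $F_2/F-1=\xi_--\xi_+$, where
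$$\xi_-(y)=\int_{u<0}\Bigl\{\frac{F(y-u)}{F(y)}-1\Bigr\}\nu(du),\qquad \xi_+(y)=\int_{u>0}\Bigl\{1-\frac{F(y-u)}{F(y)}\Bigr\}\nu(du).$$
Both are non-negative and $\xi_+\le1$. Therefore $\xi_-(y_0)\le9/8$.

Next we bound $\xi_-(y_1)$ from below. Concavity of $\log F$ gives $F(y_1-\Delta)\le e^{-4}F(y_1)$. Since $p/(1-F)$ is non-decreasing,
$$p(y')\ge p(y)/4\quad\text{whenever } y\le y' \text{ and } 0<F(y)\le F(y')\le3/4. \tag{8}$$
Thus $F$ rises from $F(y_1)$ to $\frac32F(y_1)$ within distance $2/\lambda(y_1)\le\Delta$. At $y_1$, both integrands are therefore at least $1/2$ when $|u|\ge\Delta$. So $\xi_-(y_1)+\xi_+(y_1)\ge1/4$, and $\xi_-(y_1)\ge1/16$.

Finally,
$$\frac{\xi_-(y)}{\lambda(y)}=\int_{u<0}\int_0^{|u|}\frac{p(y+w)}{p(y)}\,dw\,\nu(du)$$
is non-increasing in $y$, by log-concavity. Hence $\lambda(y_0)\le\lambda(y_1)\xi_-(y_0)/\xi_-(y_1)\le72/\Delta$.

*Step 3: comparison of scales.* Let $y_*=F^{-1}\{h/(4e)\}$. By (7) and (8),
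$$\lambda(y_*)\le16eK\lambda(y_0)\le1/s,\qquad\text{where } s=\Delta/(1152\,eK).$$
For $y\ge y_*+s$ in the interior of the support, $p(y-s)/p(y)\ge F(y-s)/F(y)\ge e^{-1}$. Therefore
$$P(D_{-s}>1)\le F(y_*+s)\le eF(y_*)=h/4 .$$
The same argument for $(-U,-\varepsilon)$ gives $P(D_s>1)\le h/4$.

If $s\le\sigma$, then $\sigma/\Delta\ge c$, and $h(\Delta)\ge h/6$ by Proposition 1(b). So (6) finishes the proof. If $s>\sigma$, convexity gives $D_{\pm\sigma}\le(\sigma/s)D_{\pm s}$. Use (3) together with $z/2\le1-e^{-z}\le z$ on $[0,1/2]$ to get
$$h\le h/2+4(\sigma/s)^2h(s).$$
Thus $h\le C(\sigma/\Delta)^2h(\Delta)$, and again (6) finishes the proof. ∎

### A.2 Proof of Theorem 2: lower bound

We construct a random oblivious environment in which every policy has expected regret at least $cr$ in each round.

Let $k=d-1$ and $\delta_\ell=e^{-\ell}k^{-1/2}$ for $\ell=0,\dots,\lfloor L\rfloor-1$. Then $\delta_\ell\ge\eta$. Take $\theta=(\vartheta,1/2)$, with $\vartheta$ uniform on $[-\delta_0/2,\delta_0/2]^k$.

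Let $Z_0,Z_1,\dots$ be observations of $\vartheta$ with independent isotropic Gaussian errors, where the precisions of $Z_0,\dots,Z_\ell$ sum to $\delta_\ell^{-2}$. Put $\mathcal Z_\ell=(Z_0,\dots,Z_\ell)$ and $m_\ell=E(\vartheta\mid\mathcal Z_\ell)$.

Since $L\le T$, the rounds can be divided into $\lfloor L\rfloor$ consecutive blocks, each of length at most $4T/L$. Let $s=\epsilon\eta$, where $\epsilon\le1/2$ is a constant chosen below. In block $\ell$, offer the set
$$\bigl\{(s/\delta_\ell)\,(z,\,-2\langle z,m_\ell\rangle):\ z\in\{\pm k^{-1/2}\}^k\bigr\}\subset\mathbb B .$$
Fix a round $t$ in block $\ell$, and put $W=\vartheta-m_\ell$. If the learner selects $z_t$, its regret in that round is
$$(s/\delta_\ell)\bigl(k^{-1/2}\|W\|_1-\langle z_t,W\rangle\bigr). \tag{9}$$

*The first term.* The Gaussian channel bound gives $I(\vartheta_i;\mathcal Z_\ell)\le\frac12\log\{1+\delta_0^2/(12\delta_\ell^2)\}$. So the differential entropy of $W_i$ is at least $\log\delta_\ell-\frac12\log(13/12)$. It is also at most $\log(2eE|W_i|)$. Hence $E|W_i|\ge\delta_\ell/6$.

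*The second term.* Let $\mathcal H_\tau$ consist of the learner's random seed and the responses before round $\tau$. For $\tau\le t$, the action $x_\tau$ is a function of $(\mathcal Z_\ell,\mathcal H_\tau)$. Given these variables, or given $\mathcal Z_\ell$ alone, the density of $\vartheta$ is $\exp\{-\|\vartheta\|^2/(2\delta_\ell^2)\}$ times a log-concave function. Any such law has covariance at most $\delta_\ell^2I_k$ (Brascamp and Lieb, 1976). Applying this to its exponential tilts gives, under that law,
$$E\exp\langle b,\vartheta-E\vartheta\rangle\le\exp(\delta_\ell^2\|b\|^2/2),\qquad b\in\mathbb R^k. \tag{10}$$

In a round of block $j\le\ell$, the mean response therefore satisfies, conditionally, the hypothesis of Proposition 3 with parameter $se^{j-\ell}$. By Proposition 1(c), that round contributes information at most $C\epsilon e^{j-\ell}h(\eta)$. The chain rule gives
$$I(\vartheta;\mathcal H_t\mid\mathcal Z_\ell)\le C\epsilon\,(T/L)\,h(\eta)\le C\epsilon k .$$
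By (10) and the Donsker–Varadhan variational formula, a law at Kullback–Leibler divergence $K$ from that of $\vartheta$ given $\mathcal Z_\ell$ has mean within $\delta_\ell\sqrt{2K}$ of $m_\ell$. Thus
$$E\langle z_t,W\rangle\le E\|E(W\mid\mathcal Z_\ell,\mathcal H_t)\|\le\delta_\ell\sqrt{C\epsilon k}.$$
For a small universal $\epsilon$, the expectation of (9) is at least $s\sqrt k/12\ge cr$. ∎

### A.3 Proof of Theorem 2: upper bounds

If $r=1$, the bound $R_T\le2T$ suffices, so assume $r<1$. Fix $q\ge1$, and put $n=d+1$ and
$$S_\theta=\begin{pmatrix}1&\theta^\top\\ \theta&\theta\theta^\top+\eta^2I_d\end{pmatrix}.$$
For a finitely supported probability $\pi$ on $\mathbb B$, define
$$\Psi(\pi)=\inf_{Q\succ0}\Bigl\{-\log\det Q+\frac nq\log\int(\operatorname{tr}QS_\theta)^q\,\pi(d\theta)\Bigr\}.$$
For $q=1$ this is, up to an additive constant, a regularized log-determinant of the covariance, as used by Hamidi and Bayati (2021). For $q>1$ the minimizer is an ellipsoid of the type introduced by Lewis (1978).

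**Lemma 1.** *The function $\Psi$ is concave, and its values lie in an interval of length $2dL$. For each $\pi$ there are $m\in\mathbb R^d$, $G\succ0$, and $\sigma:\mathbb B\to[0,1]$ such that*
$$\|x\|_G\le\sigma(x)+\eta,\qquad\int\|\theta-m\|_{G^{-1}}^{2q}\,\pi(d\theta)\le n^q .$$
*Moreover, if $\theta\sim\pi$ and $\pi'$ is the posterior given $Y=\langle x,\theta\rangle+\varepsilon$, then*
$$E\Psi(\pi')\le\Psi(\pi)-\frac cq\,h(\sigma(x))\,1\{\sigma(x)\ge\eta\}. \tag{11}$$

*Proof.* An infimum of concave functions is concave. Since $\det S_\theta=\eta^{2d}$, the arithmetic–geometric mean inequality gives $\Psi\ge n\log n+d\log\eta^2$. The choice $Q=\operatorname{diag}\{1,(\eta^2+1/d)^{-1}I_d\}$ gives $\Psi\le n\log n+d\log(\eta^2+1/d)$. The difference is $d\log(1+r^{-2})\le2dL$.

The objective is invariant under scaling of $Q$ and is coercive on $\{\det Q=1\}$, so there is a minimizer $Q$. Put $N=\operatorname{tr}QS_\theta$, and let $w$ be the probability proportional to $N^{q-1}\pi$. Scale $Q$ so that $E_wN=n$. The first-order condition is then $Q^{-1}=E_wS_\theta$. Define
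$$m=E_w\theta,\qquad G=\operatorname{Cov}_w(\theta)+\eta^2I_d,\qquad\sigma(x)^2=\operatorname{Var}_w\langle x,\theta\rangle .$$
The bound on $\|x\|_G$ is immediate. Block inversion gives $N\ge\|\theta-m\|_{G^{-1}}^2$. Also $E_\pi N^q=nE_\pi N^{q-1}\le n(E_\pi N^q)^{1-1/q}$, which proves the moment bound.

If $\sigma(x)<\eta$, then (11) follows from concavity. So let $\sigma=\sigma(x)\ge\eta$. Write $\tilde S=Q^{1/2}S_\theta Q^{1/2}$, and let $f$ be the density of $Y$.

Take any symmetric matrix function $M(y)$ with operator norm at most $1/(2q)$, and put $\xi=\operatorname{tr}M\tilde S$. Using $Q^{1/2}\{I+M(Y)\}Q^{1/2}$ in the definition of $\Psi(\pi')$ gives
$$\Psi(\pi')-\Psi(\pi)\le-\log\det(I+M)+\frac nq\log E_w\Bigl\{\frac{p(Y-\langle x,\theta\rangle)}{f(Y)}\,\frac Nn\Bigl(1+\frac\xi N\Bigr)^q\Bigr\}.$$
We have $|\xi|\le N/(2q)$ and $\xi^2\le N\operatorname{tr}M^2\tilde S$. Hence
$$\frac Nq\Bigl\{\Bigl(1+\frac\xi N\Bigr)^q-1\Bigr\}\le\operatorname{tr}M\tilde S+q\operatorname{tr}M^2\tilde S .$$
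Now use $\log z\le z-1$ and $-\log\det(I+M)\le-\operatorname{tr}M+\operatorname{tr}M^2$, and average over $Y$. With $\Gamma(y)=E_w\{\tilde S\,p(y-\langle x,\theta\rangle)\}$, this yields
$$E\Psi(\pi')-\Psi(\pi)\le\int\bigl[\operatorname{tr}M(\Gamma-fI)+q\operatorname{tr}M^2(\Gamma+fI)\bigr]\,dy. \tag{12}$$

The vectors $Q^{-1/2}(1,0)$ and $Q^{-1/2}(-\langle x,m\rangle,x)/\|x\|_G$ are orthonormal. Let $U=\langle x,\theta-m\rangle$ with $\theta\sim w$, and define $P_j$ and $\kappa$ as in Appendix A.1. Put $\omega=\sigma^2/\|x\|_G^2\in[1/2,1]$. After a shift of $y$, the compression of $\Gamma$ to the plane of these two vectors is
$$\Gamma_0=\begin{pmatrix}P_0&\sqrt\omega\,P_1\\ \sqrt\omega\,P_1&\omega P_2+(1-\omega)P_0\end{pmatrix}.$$
Let $\lambda_1,\lambda_2$ be its eigenvalues. Where $f>0$, take $M=-(2q)^{-1}(\Gamma_0-fI)(\Gamma_0+fI)^{-1}$ on the plane and $M=0$ on its complement. Where $f=0$, take $M=0$. The right side of (12) becomes
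$$-\frac1{4q}\int\sum_{i=1}^2\frac{(\lambda_i-f)^2}{\lambda_i+f}\le-\frac1{8q}\int(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2\le-\frac1{16q}\int\frac{(\lambda_1-\lambda_2)^2}{\lambda_1+\lambda_2}.$$
Here $(\lambda_1-\lambda_2)^2\ge\{(P_2-P_0)^2+4P_1^2\}/4$ and $\lambda_1+\lambda_2\le2(P_0+P_2)$. By (4), the last expression is at most $-\kappa/(64q)$. Theorem 1 now gives (11). ∎

*Bayes regret.* Fix a finitely supported prior on environments. Let $\pi_t$ be the posterior of $\theta$ after $\mathcal X_t$ is shown, with $m_t$, $G_t$, and $\sigma_t(\cdot)$ from Lemma 1. Thompson sampling draws a parameter from $\pi_t$ and plays its best action, with a fixed rule for ties. Given the past, $x_t$ is then independent of $\theta$ and has the same law as the optimal action $x_t^*$.

Write $\sigma_t=\sigma_t(x_t)$. By concavity, seeing the next action set cannot increase $\Psi$ on average. Summing (11) and using (1) gives
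$$E\sum_th(\sigma_t)\le CqdL+Th(\eta)\le Cq\,Th(\eta). \tag{13}$$

Given $\alpha\in(1,2]$, choose $q=\alpha/\{2(\alpha-1)\}$, so that $2q$ and $\alpha$ are conjugate exponents. Hölder's inequality gives
$$E\langle x_t^*-x_t,\theta\rangle=E\langle x_t^*-x_t,\theta-m_t\rangle\le2\sqrt n\,\bigl\{\eta+(E\sigma_t^\alpha)^{1/\alpha}\bigr\}.$$
Condition (2) implies
$$(\sigma/\eta)^\alpha\le1+A\,h(\sigma)/h(\eta),\qquad0\le\sigma\le1. \tag{14}$$
By (13) and Jensen's inequality, the Bayes regret is therefore at most
$$C\sqrt d\,T\eta\,(Aq)^{1/\alpha}\le\frac{CA}{\alpha-1}\,Tr .$$
Without (2), take $\alpha=1+1/\log(eT)$. Since $\eta^{1-\alpha}\le e$ by (1), Proposition 1(c) gives (14) with $A=8e$. The bound becomes $CTr\log(eT)$.

*From Bayes to minimax.* First restrict all action sets to a finite set $\mathcal N\subset\mathbb B$. Represent a policy by the products $\rho_t(\mathcal X_{1:t},x_{1:t},y_{1:t-1})$ of its first $t$ action probabilities. Such families are characterized, up to null sets, by the constraints
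$$\rho_0=1,\qquad\rho_t\ge0,\qquad\sum_{x_t}\rho_t=\rho_{t-1},\qquad\rho_t=0\ \text{ if }x_t\notin\mathcal X_t .$$
They form a convex, weak* compact subset of a finite product of $L^\infty$ spaces. In each environment, $ER_T$ is a sum of integrals of the $\rho_t$ against integrable functions, so it is affine and weak* continuous.

For a function on a product of two convex sets that is affine in each argument, and continuous in the first argument, which ranges over a compact set, $\min\sup=\sup\min$ (Fan, 1953). We apply this to policies and finitely supported priors. It gives one policy that satisfies our bound in every environment restricted to $\mathcal N$.

For general environments, let $\mathcal N$ be a $T^{-2}$-net of $\mathbb B$. Round the offered actions to $\mathcal N$, run the above policy, and play an offered action that rounds to its choice. Compare this with the process in which each response is generated by the rounded action. That process is an environment restricted to $\mathcal N$. By Proposition 1(c), the two trajectories are within total variation distance $1/T$. Their expected regrets thus differ by at most 4, and $4\le4Tr$. ∎

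### A.4 Proof of Theorem 3

Again assume $r<1$, and take $a\le1/2$. Put $X_t=\|\theta-m_t\|_{G_t^{-1}}^2$ and $Z_t=\sqrt{d+X_t}$, so that $X_1\le d$.

*Coverage.* Consider a round with an update. Condition on the past and on $x_t$, and drop the index $t$. Write
$$u=\langle x,\theta-m\rangle,\quad v=u/\sigma,\quad\psi=\psi_s(\varepsilon+u),\quad g=E\psi,\quad h=h(s).$$
Then $|u|\le2$ and $|v|\le Z$. Projection does not increase the distance to $\theta$, so the next value $X'$ satisfies
$$X'\le\Bigl(1-\frac\gamma{4d}\Bigr)(X+\xi),\qquad\xi=\xi_0+2\gamma(v^2+1),\qquad\xi_0=-2av\psi+a^2\psi^2 .$$
Proposition 2 gives
$$vg\ge cv^2h,\qquad(1+|v|)E\psi^2\le C(h+vg).$$
For the second inequality, if $|v|\le1$, then $|u|\le2s$ and $E\psi^2\le Ch$. If $|v|>1$, combine $E\psi^2\le Ch+2|g|$ with the first inequality.

Now $|\xi_0|\le a|\psi|(2|v|+1)\le3aZ$, and $e^z\le1+z+z^2$ for $|z|\le1$. Therefore
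$$\log Ee^{\xi/(2Z)}\le\frac{-2avg+Ca^2(h+vg)}{2Z}\le\frac{C_1\gamma}{2Z},$$
once $a$ is a small enough universal constant. Since $Z'-Z\le(X'-X)/(2Z)$, Jensen's inequality gives
$$Ee^{Z'}\le\exp\Bigl\{Z+\frac\gamma{2Z}\Bigl(C_1-\frac X{4d}\Bigr)\Bigr\}.$$
The right side is at most $e^Z$ if $X\ge4C_1d$. Otherwise it is at most $e^{C_0\sqrt d}$, for a universal $C_0\ge2$. By induction, $Ee^{Z_t}\le te^{C_0\sqrt d}$. Markov's inequality and a union bound show that $\max_{t\le T}Z_t\le\beta$ with probability at least $1-\delta$. On this event, the choice of $x_t$ makes the regret of round $t$ at most $\min(2\beta\sigma_t,2)\le2\beta s_t$.

*Sum of the widths.* The inequality $\operatorname{tr}G_t^{-1}\le4d/\eta^2$ holds at $t=1$. Each update preserves it, because $(1-\gamma/(4d))(4d+\gamma)\le4d$. So $\log\det G_t^{-1}$ exceeds its initial value by at most $d\log(4/r^2)\le2dL$.

Each update increases $\log\det G_t^{-1}$ by
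$$\log(1+\gamma_t)+d\log\{1-\gamma_t/(4d)\}\ge\gamma_t/4 .$$
Hence $\sum_th(s_t)1\{s_t\ge\eta\}\le CdL=CTh(\eta)$. Proposition 1(c) then gives $\sum_ts_t\le CT\eta$. Thus $R_T\le C\beta T\eta$ on the coverage event. ∎

## S Supplementary material

### S1. Proof of Proposition 1

(a) A log-concave density with variance 1 is bounded by 1 (Lovász and Vempala, 2007, Lemma 5.5). Let $M=p(y_0)=\sup p$, and write $\{p\ge M/e\}=[y_0-a,y_0+b]$. Beyond $y_0+b$, log-concavity gives $p(y)\le Me^{-(y-y_0)/b}$, read as 0 if $b=0$. The left side is similar. So $1\le M(a+b)(1+1/e)$, and $a+b\ge1/2$.

(b) Evenness and continuity are clear, and monotonicity follows from (3). By the triangle inequality, $\sqrt h$ is subadditive, so $h(u)\le\lceil|u|/s\rceil^2h(s)$.

(c) The total variation of the function $p$ is $2M\le2$, which gives the first claim. By Prékopa's theorem, $B=-\log(1-h/2)$ is convex, and $B(0)=0$. On $[0,1/2]$ we have $h\le1$, so $h/2\le B\le h$ there. For $0<s\le t\le1$,
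$$h(s)\le4h(s/2)\le8B(s/2)\le8(s/t)B(t/2)\le8(s/t)h(t).\qquad∎$$

### S2. Proof of Proposition 2

By log-concavity, $\phi_s$ is non-decreasing. Hence so are $\psi_s$ and $f(u)=E\phi_s(\varepsilon+u)$. Moreover,
$$f(s)-f(-s)=\int\phi_s^2\,(p_s+p_{-s})\in[h(2s),\,2h(2s)].$$
For $|u|\le s$, this gives $g_s'(u)=\{f(u+2s)-f(u-2s)\}/(4s)\ge h(s)/(4s)$. Also,
$$\|\phi_s\sqrt{p_u}\|_2\le\|\phi_s\sqrt{p_s}\|_2+\sqrt{h(u-s)}\le C(1+|u|/s)\sqrt{h(s)}.$$
Jensen's inequality transfers this bound to $\psi_s$.

Now let $p$ be symmetric. Then $g_s$ is odd, and $g_s'(u)=\int\psi_s'(y)p(y-u)\,dy$, with $\psi_s'$ even and non-negative. For $y\ge0$ and $0\le u\le1/4$, either $|y-u|\le y$ or $|y-u|\le1/4$. In both cases $p(y-u)\ge p(y)/e$, by unimodality and Proposition 1(a). Thus $g_s'(u)\ge g_s'(0)/(2e)$ on $[0,1/4]$. By monotonicity, $g_s(u)\ge c\,u\,h(s)/s$ on $[0,2]$.

Finally, $\psi_s(y+u)^2-\psi_s(y)^2\le2|\psi_s(y+u)-\psi_s(y)|$. At $y=\varepsilon$, the right side has expectation $2|g_s(u)|$, because $\psi_s$ is monotone. ∎

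### S3. Proof of Proposition 3

Assume $EU=0$. Let $\bar p$ be the convolution of $p$ with the Laplace density $(2s)^{-1}e^{-|w|/s}$. Then $\bar p(y-u)\le e^{|u|/s}\bar p(y)$.

If $p(y)>0$, the interval $\{p\ge p(y)/e\}$ contains $y$ and has length at least $1/2$. It therefore contains an interval of length $1/4$ with endpoint $y$. Since $s\le1$, this gives $\bar p(y)\ge c\,p(y)$. So $p_u\le Ce^{|u|/s}\bar p$.

By convexity and Proposition 1(b), $H^2(p_u,\bar p)\le C(1+u^2/s^2)h(s)$. For any densities $f$ and $g$, we have $\mathrm{KL}(f\,\|\,g)\le\{2+\log\sup(f/g)\}H^2(f,g)$ (Birgé and Massart, 1998, Lemma 5). Hence
$$I(U;U+\varepsilon)\le E\,\mathrm{KL}(p_U\,\|\,\bar p)\le Ch(s)\,E(1+|U|/s)^3\le Ch(s).\qquad∎$$

### S4. Proof of Proposition 4

Here $\mathrm{KL}(p_u\,\|\,p_{u+w})=w$ for $w\ge0$. Put $s=T^{-1/4}$, $k=d-1$, $n=\lfloor\frac14\log_2T\rfloor-2$, and $m=\lfloor T/(kn)\rfloor$.

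Use blocks of $m$ rounds, indexed lexicographically by $(i,\ell)$ with $1\le i\le k$ and $1\le\ell\le n$. In block $(i,\ell)$, offer 0 and $x_{i\ell}=2s(2^\ell e_i-e_d)\in\mathbb B$, where $e_i$ is the $i$th coordinate vector. In any remaining rounds, offer only 0.

Under $\theta=e_d/2$, every $x_{i\ell}$ has mean $-s$. Under $\theta^{i\ell}=\theta+2^{-\ell}e_i$, the action $x_{i\ell}$ has mean $s$.

Fix a policy with worst-case expected regret $R$, and let $N_{i\ell}$ count its plays of $x_{i\ell}$. The divergence from $\theta$ to $\theta^{i\ell}$, for the history through block $(i,\ell)$, is
$$K_{i\ell}=2s\sum_{j\le\ell}2^{j-\ell}E_\theta N_{ij}.$$
Summing gives $\sum_{i,\ell}K_{i\ell}\le4s\sum_{i,j}E_\theta N_{ij}\le4R$.

The Bretagnolle–Huber inequality states that $P(\mathcal E)+P'(\mathcal E^c)\ge\frac12e^{-\mathrm{KL}(P\|P')}$ (Lattimore and Szepesvári, 2020, Theorem 14.2). Applied to $\mathcal E=\{N_{i\ell}\ge m/2\}$, it gives $2R\ge(sm/4)e^{-K_{i\ell}}$.

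Suppose $R\le d\log^2T$, since otherwise there is nothing to prove. As $d\le T^{1/4}$, we get $K_{i\ell}\ge\log\{sm/(8R)\}\ge\frac18\log T$ for $T\ge T_0$. Hence $4R\ge\frac18kn\log T\ge c\,d\log^2T$. ∎
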